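\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\gli}{\Gamma\text{-}\liminf\nolimits_n}
\newcommand{\gls}{\Gamma\text{-}\limsup\nolimits_n}
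\newcommand{\bli}{\Gamma(bw^*)\text{-}\liminf\nolimits_n}
\newcommand{\bls}{\Gamma(bw^*)\text{-}\limsup\nolimits_n}
\newcommand{\As}{\textup{(a$_s$)}}
\newcommand{\Bs}{\textup{(b$_s$)}}
\newcommand{\HB}{\textup{(HB)}}
\newcommand{\HBp}{\textup{(HB$^+$)}}

\title[Duality in arbitrary Banach spaces]{Duality for the $\Gamma$-Convergence of Convex Functions in Arbitrary Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in every Banach space and with no coercivity assumption, that $\Gamma$-convergence of proper lower semicontinuous convex functions is equivalent to $\Gamma$-convergence of their conjugates in the bounded weak$^*$ topology, and to a normalized graphical convergence of their subdifferentials. No other locally convex topology compatible with the duality can be used for the conjugates. Correa, P\'erez-Aros and Santander obtained a sequential form of this equivalence in weakly compactly generated spaces, for equicoercive conjugates. We show that their theorem holds in a Banach space if and only if the dual ball is weak$^*$ sequentially compact and a sequential Hahn--Banach property holds. This covers all weakly Lindel\"of determined spaces and $C[0,\omega_1]$. In these spaces we replace equicoercivity by a necessary and sufficient condition. We apply the results to integral functionals and to order continuous Banach lattices.
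\end{abstract}

\maketitle

\section{Introduction}

A convergence of convex minimization problems is most useful when it can be read from the dual problems and from the optimality conditions. In finite dimensions, Wijsman \cite{Wij} showed that Fenchel conjugation is continuous for what is now called $\Gamma$-convergence. Mosco \cite{Mos} proved the same for his convergence in reflexive spaces, and Attouch characterized Mosco convergence by graphical convergence of the subdifferentials (see \cite{Att}). Joly \cite{Jol} introduced topologies that make conjugation bicontinuous for general dual pairs; see also \cite{Bac,Zab}. In nonreflexive spaces, Attouch's theorem has been extended to stronger convergences, namely slice and Attouch--Wets convergence \cite{AB,BT,CT}.

If one keeps $\Gamma$-convergence in norm, the dual must carry a weaker topology. Fitzpatrick and Lewis \cite{FL} proved that, in a weakly compactly generated (WCG) space, pointwise convergence of support functions amounts to weak$^*$ convergence of the corresponding bounded convex sets. Borwein and Vanderwerff \cite{BV95} obtained variants of Attouch's theorem for Wijsman convergence in separable spaces. Zagrodny \cite{Zag} proved weak$^*$ convergence of subgradients in WCG spaces, for Mosco convergent sequences that are bounded on an open set. The most general result known to us is due to Correa, P\'erez-Aros and Santander.

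\begin{theorem}[{\cite[Theorem 5.7]{CPS}}]\label{T:CPS}
Let $X$ be a WCG space and let $f,f_n$ be proper lower semicontinuous convex functions on $X$. Assume that $(f_n^*)$ is \emph{equicoercive}, that is, for every sequence $(x_n^*)$ in $X^*$,
\begin{equation}\label{E:equi}
\sup_n f_n^*(x_n^*)<\infty\ \Longrightarrow\ \sup_n\|x_n^*\|<\infty .
\end{equation}
Then the following are equivalent: $f_n^*$ sequentially $\Gamma$-converges to $f^*$ for the weak$^*$ topology; $\partial f_n$ converges to $\partial f$ graphically and sequentially for the norm $\times$ weak$^*$ topology, with a normalization condition; $f_n$ $\Gamma$-converges to $f$ in norm.
\end{theorem}

An example in \cite{CPS} shows that the theorem fails in $\ell_\infty$.

\section{The contribution}

Theorem \ref{T:CPS} has two hypotheses, one on the space and one on the functions. Our main result, Theorem \ref{T:main}, removes both. The three-way equivalence holds for every sequence in every Banach space, once the limits on the dual side are taken with neighborhoods of the bounded weak$^*$ topology instead of with sequences. This topology has the same convergent sequences as the weak$^*$ topology, and it is the only possible choice (Proposition \ref{P:unique}).

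We then determine when sequences suffice. Theorem \ref{T:seq} characterizes the Banach spaces in which Theorem \ref{T:CPS} holds. They include all weakly Lindel\"of determined (WLD) spaces, hence all closed subspaces of WCG spaces, and also $C[0,\omega_1]$, which is not WLD. They exclude every space containing $\ell_1(\omega_1)$ (Theorem \ref{T:spaces}). Equicoercivity cannot simply be deleted from the sequential statement in any infinite-dimensional space (Example \ref{Ex:noseq}). Corollary \ref{C:exact} replaces it, in WLD spaces and in $C[0,\omega_1]$, by a condition that is necessary and sufficient.

Our characterization of the spaces is by a selection property for convex sets. We identify it with a classical property among order continuous Banach lattices (Corollary \ref{C:lattice}), but not among all Banach spaces. Theorem \ref{T:spaces}(iii) shows that the answer depends on set theory already for Asplund spaces of density $\aleph_1$.

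The proofs use neither rich families nor projectional skeletons, but several of their devices are known. Separation from compact convex sets appears in \cite[Theorem 3.2]{BV94} and, in conjugate form, in \cite{CPS}. For a topological duality result in a compact setting, see \cite[Theorem 6.2]{Leo}. The use of Borwein's principle and of chains of subgradients follows \cite{Att,AB,BT}. Lemma \ref{L:select} is a closing-off argument of the kind used to extend Sobczyk's theorem to nonseparable spaces; see \cite{Cor}.

\section{Outline of the Manuscript}

Section \ref{S:prel} fixes the notation. Section \ref{S:main} states the results, and Section \ref{S:app} applies them. Section \ref{S:lem} collects four lemmas. The results valid in all Banach spaces are proved in Sections \ref{S:p1} and \ref{S:p2}, the sequential results in Section \ref{S:p3}, and the results on particular spaces in Section \ref{S:p4}.

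\section{Mathematical Preliminaries}\label{S:prel}

\subsection{Notations and basic definitions}
Throughout, $X$ is a real Banach space and $B_{X^*}$ is the closed dual unit ball. We write $\ws$ for weak$^*$ convergence, and $\Conv(X)$ for the set of proper lower semicontinuous convex functions on $X$. For $f\in\Conv(X)$, $f^*$ is the Fenchel conjugate and $\partial f\subset X\times X^*$ is the graph of the subdifferential. The indicator and support functions of a set $C$ are $\delta_C$ and $\sigma_C$. For $L>0$ put
\[
f^L(x):=\inf_{y\in X}\{f(y)+L\|x-y\|\}.
\]
Either $f^L\equiv-\infty$, or $f^L$ is finite, convex and $L$-Lipschitz, with $(f^L)^*=f^*+\delta_{LB_{X^*}}$.

For a nonempty norm compact set $K\subset X$, let $p_K(x^*):=\max_{x\in K}|\ip{x^*}{x}|$. These seminorms generate the \emph{bounded weak$^*$ topology} $bw^*$. It agrees with $w^*$ on bounded sets. We denote by $\pi$ the topology on $X\times X^*$ generated by the pseudometrics
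\[
d_K\big((x,x^*),(y,y^*)\big):=\|x-y\|+p_K(x^*-y^*)+|\ip{x^*}{x}-\ip{y^*}{y}|.
\]
A sequence $(x_n,x_n^*)$ converges to $(x,x^*)$ for $\pi$ exactly when $x_n\to x$ and $x_n^*\ws x^*$.

The space $X$ is \emph{WLD} if it has a linearly dense subset $\Phi$ such that each $x^*\in X^*$ vanishes at all but countably many elements of $\Phi$. Closed subspaces of WCG spaces are WLD \cite[Chapters 5 and 6]{HMVZ}. The space $X$ has \emph{Corson's property} (C) if every point of the weak$^*$ closure of a bounded convex set in $X^*$ lies in the weak$^*$ closure of a countable subset of that set.

\subsection{Limits of sequences of functions and operators}
For functions $g_n$ on a topological space $(Z,\tau)$, put
\begin{align*}
\Gamma(\tau)\text{-}\liminf\nolimits_n g_n(z)&:=\sup_V\liminf_n\inf_Vg_n,\\
\Gamma(\tau)\text{-}\limsup\nolimits_n g_n(z)&:=\sup_V\limsup_n\inf_Vg_n,
\end{align*}
where $V$ runs over the neighborhoods of $z$. Both functions are lower semicontinuous. When they agree, we write $\Gamma(\tau)\text{-}\lim_ng_n$. We omit $\tau$ for the norm topology. In that case the two limits are the minima of $\liminf_ng_n(z_n)$ and of $\limsup_ng_n(z_n)$ over all sequences $z_n\to z$. For equi-Lipschitz sequences they are the pointwise lower and upper limits. See \cite{DM}.

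For sets $S_n\subset Z$, the limit $\Li_\tau S_n$ (respectively $\Ls_\tau S_n$) consists of the points every neighborhood of which meets $S_n$ for all large $n$ (respectively for infinitely many $n$). Both sets are closed. For uniformly bounded subsets of a dual space, $w^*$ and $bw^*$ give the same limits, and we drop the subscript.

Given $f,f_n\in\Conv(X)$, a \emph{recovery sequence} for $x^*\in X^*$ is a sequence $x_n^*\ws x^*$ with $f_n^*(x_n^*)\to f^*(x^*)$. The sequential statements in Theorem \ref{T:CPS} are the following.
\begin{itemize}
\item[\As] $\liminf_nf_n^*(x_n^*)\ge f^*(x^*)$ whenever $x_n^*\ws x^*$, and every $x^*\in X^*$ has a recovery sequence.
\item[\Bs] Every point of $\partial f$ is the norm $\times$ weak$^*$ limit of a sequence $(x_n,x_n^*)\in\partial f_n$, and every such limit along a subsequence belongs to $\partial f$. Moreover, for at least one such convergent sequence, with limit $(x,x^*)$, we have $f_n(x_n)\to f(x)$.
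\end{itemize}

\section{Limits of convex functions and subdifferentials}\label{S:main}

We begin with the counterpart of \cite[Theorem 5.1]{CPS}, which does not require the $\Gamma$-limit to exist.

\begin{theorem}\label{T:liminf}
Let $X$ be any Banach space and let $f_n\in\Conv(X)$ satisfy $\dom(\gls f_n)\ne\emptyset$. Then
\[
(\gli f_n)^*=\bls f_n^*.
\]
\end{theorem}

The following is our main result.

\begin{theorem}\label{T:main}
Let $X$ be any Banach space and let $f,f_n\in\Conv(X)$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f^*=\Gamma(bw^*)\text{-}\lim_nf_n^*$.
\item $\Li_\pi\partial f_n=\Ls_\pi\partial f_n=\partial f$, and some $(a,a^*)\in\partial f$ satisfies this normalization condition: for every compact $K\subset X$ there are $(a_n,a_n^*)\in\partial f_n$ with $d_K((a_n,a_n^*),(a,a^*))\to0$ and $f_n(a_n)\to f(a)$.
\item $f=\Gamma\text{-}\lim_nf_n$.
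\end{enumerate}
\end{theorem}

The pairing cannot be omitted from the definition of $\pi$. Indeed, $\partial f$ need not be closed for the norm $\times\,bw^*$ topology \cite{BFG}, so even a constant sequence would violate (b). The topology in (a) is also forced.

\begin{proposition}\label{P:unique}
Let $\tau$ be a locally convex topology on $X^*$ whose topological dual is $X$. If \textup{(c)} implies $f^*=\Gamma(\tau)\text{-}\lim_nf_n^*$ for all $f,f_n\in\Conv(X)$, then $\tau=bw^*$.
\end{proposition}

We now turn to sequences. Here some hypothesis on the functions is always needed.

\begin{example}\label{Ex:noseq}
Let $X$ be infinite-dimensional. Choose a normalized basic sequence $u_1,e_1,u_2,e_2,\dots$, and extend its coordinate functionals to a bounded family $u_k^*,e_k^*$ in $X^*$. Let
\[
A_n:=\co\big(\{0\}\cup\{e_n+k2^ku_k:k\le n\}\big),\qquad f_n:=\delta_{A_n},\qquad f:=\delta_{\{0\}}.
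\]
Suppose that points $x_n=\sum_kt_{n,k}(e_n+k2^ku_k)\in A_n$ converge to $x$ along a subsequence. Then $x$ is in the closed span of the basic sequence, so $\sum_kt_{n,k}=\ip{e_n^*}{x_n}\to0$ along that subsequence. Hence all coordinates of $x$ vanish, and (c) holds.

Let $x^*:=\sum_k2^{-k}u_k^*$. If $x_n^*\ws x^*$, then $\liminf_nf_n^*(x_n^*)\ge k-\sup_n\|x_n^*\|$ for every $k$. Thus $f_n^*(x_n^*)\to\infty$, whereas $f^*=0$, so \As{} fails. So does \Bs: we have $(0,x^*)\in\partial f$, and $f_n^*(x_n^*)=\ip{x_n^*}{x_n}$ on $\partial f_n$.
\end{example}

The relevant properties of the space are sequential forms of the Hahn--Banach theorem.

\begin{definition}
The space $X$ has property \HBp{} if the following holds. Whenever $C_n\subset X^*$ are nonempty, convex, weak$^*$ compact and uniformly bounded, and $x^*\le\liminf_n\sigma_{C_n}$ pointwise on $X$, there are $x_n^*\in C_n$ with $x_n^*\ws x^*$. It has property \HB{} if this holds whenever, in addition, $(\sigma_{C_n})$ converges pointwise.
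\end{definition}

Thus \HB{} says that a linear minorant of a pointwise limit of continuous sublinear functionals is a pointwise limit of linear minorants of these functionals. It is the property considered in \cite{FL} for WCG spaces.

\begin{theorem}\label{T:seq}
Let $X$ be a Banach space. Each implication below is understood for all $f,f_n\in\Conv(X)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \Bs{} always implies \textup{(c)}.
\item If $B_{X^*}$ is weak$^*$ sequentially compact, then \As{} implies \Bs{} and \textup{(c)}. Otherwise \As{} does not imply \textup{(c)}, even under \eqref{E:equi}.
\item If $X$ has \HB, then \textup{(c)} and \eqref{E:equi} together imply both \As{} and \Bs. Otherwise they imply neither.
\end{enumerate}
Consequently, Theorem \ref{T:CPS} holds in $X$ if and only if $X$ has \HB{} and $B_{X^*}$ is weak$^*$ sequentially compact.
\end{theorem}

\begin{remark}
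In \cite{CPS}, sequential $\Gamma$-limits are defined by infima over sequences, which need not be attained. The last assertion of Theorem \ref{T:seq} is the same under that reading of \As. Indeed, our proof that \As{} implies (c) does not use attainment, and our counterexamples have indicator functions as conjugates. Part (ii) shows that the first implication of \cite[Corollary 5.6]{CPS}, stated there for all Banach spaces, needs sequential compactness; it fails in $\ell_\infty$. This does not affect WCG spaces.
\end{remark}

The next result identifies what equicoercivity is used for. Its last assertion extends \cite[Theorem 5.1]{CPS}.

\begin{theorem}\label{T:lip}
Let $X$ have \HBp. Let $f_n\in\Conv(X)$ satisfy $\dom(\gls f_n)\ne\emptyset$, and let $x^*\in X^*$ and $r\in\R$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are $x_n^*\ws x^*$ with $\limsup_nf_n^*(x_n^*)\le r$.
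\item There is $L>0$ with $\liminf_nf_n^L(x)\ge\ip{x^*}{x}-r$ for all $x\in X$.
\end{enumerate}
This equivalence characterizes the spaces with \HBp. Under \eqref{E:equi}, both statements are equivalent to $(\gli f_n)^*(x^*)\le r$.
\end{theorem}

\begin{corollary}\label{C:exact}
Let $X$ have \HBp, let $B_{X^*}$ be weak$^*$ sequentially compact, and let $f,f_n\in\Conv(X)$. Then \As{} holds if and only if \textup{(c)} holds and
\begin{equation}\label{E:M}
\begin{gathered}
\text{every continuous affine minorant of $f$}\\
\text{is a minorant of $\liminf\nolimits_nf_n^L$ for some $L>0$.}
\end{gathered}
\end{equation}
Likewise, \Bs{} holds if and only if \textup{(c)} holds and \eqref{E:M} holds for those minorants that coincide with $f$ at some point.
\end{corollary}

Condition \eqref{E:M} holds, for instance, if $f_n\ge f$ for all $n$, as for Galerkin approximations. It also holds if $f_n^L\to f^L$ pointwise for all large $L$, which is the convergence studied in \cite{BV95}. Neither case requires equicoercivity.

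\begin{theorem}\label{T:spaces}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every WLD space, and also $C[0,\omega_1]$, has \HBp{} and a weak$^*$ sequentially compact dual ball. Hence Theorem \ref{T:CPS} and Corollary \ref{C:exact} hold in these spaces.
\item A space containing an isomorphic copy of $\ell_1(\omega_1)$ fails \HB.
\item The statement ``Theorem \ref{T:CPS} holds in every Asplund space of density $\aleph_1$ with property \textup{(C)}'' is true under Martin's axiom with $2^{\aleph_0}>\aleph_1$, and false under the continuum hypothesis.
\end{enumerate}
\end{theorem}

The space $C[0,\omega_1]$ fails (C), as the convex hull of the Dirac measures at countable ordinals shows. In particular, it is not WLD.

\section{Application to convex integral functionals}\label{S:app}

Let $\mu$ be a $\sigma$-finite measure on $T$, let $1\le p<\infty$, and let $X=L^p(\mu;\R^d)$. For a normal convex integrand $g$ on $T\times\R^d$, put $I_g(u):=\int_Tg(t,u(t))\,d\mu$. Call $g$ \emph{admissible} if $g(\cdot,u(\cdot))$ is integrable for some $u\in X$ and $g^*(\cdot,u^*(\cdot))$ is integrable for some $u^*\in X^*$. In that case $I_g$ and $I_{g^*}$ are proper and conjugate to each other \cite[Theorem 2]{R68}. Since $X$ is WCG, Theorem \ref{T:main} and Corollary \ref{C:exact} give the following, with no growth condition on the integrands.

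\begin{corollary}
Let $g,g_n$ be admissible. Then $I_g=\Gamma\text{-}\lim_nI_{g_n}$ if and only if $I_{g^*}=\Gamma(bw^*)\text{-}\lim_nI_{g_n^*}$. In that case the conjugates converge in the sense of \As{} if and only if $I_g$ and $I_{g_n}$ satisfy \eqref{E:M}.
\end{corollary}

By Theorem \ref{T:spaces}, the sequential results also apply to functionals defined on any closed subspace of $X$. For $p=1$ such a subspace need not be WCG \cite{Ros}. For function spaces over arbitrary measures, we have a complete answer in the order continuous case.

\begin{corollary}\label{C:lattice}
For an order continuous Banach lattice $X$, the following are equivalent: Theorem \ref{T:CPS} holds in $X$; $X$ contains no copy of $\ell_1(\omega_1)$; $X$ is WLD.
\end{corollary}

\begin{proof}
By Theorems \ref{T:seq} and \ref{T:spaces}, it remains to recall the standard argument that $X$ is WLD or contains $\ell_1(\omega_1)$. The lattice $X$ is an unconditional sum of disjoint closed ideals $X_\gamma$ with weak units $u_\gamma$, and its order intervals are weakly compact \cite[1.a.9 and 1.b.16]{LT}. The interval $[0,u_\gamma]$ is linearly dense in $X_\gamma$, so $X_\gamma$ is WCG. Let $\Phi_\gamma\subset X_\gamma$ witness that $X_\gamma$ is WLD.

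If every functional vanishes on all but countably many $X_\gamma$, then $\bigcup_\gamma\Phi_\gamma$ witnesses that $X$ is WLD. Otherwise there are $x^*\in B_{X^*}$, $\eps>0$ and uncountably many disjoint unit vectors $e_\gamma$ with $\ip{x^*}{e_\gamma}\ge\eps$. Then $\|\sum t_\gamma e_\gamma\|=\|\sum|t_\gamma|e_\gamma\|\ge\eps\sum|t_\gamma|$ for all finite sums.
\end{proof}

In particular, Theorem \ref{T:CPS} holds in $L^1(\mu)$ exactly when there is no uncountable family of essentially disjoint sets of finite positive measure. It fails in $L^\infty[0,1]$ and in the space of measures on $[0,1]$, both of which contain $\ell_1(\omega_1)$. Theorem \ref{T:main} applies in all these spaces.

\section{Some Preliminary Results}\label{S:lem}

The first lemma is a form of Borwein's refinement \cite{Bor} of the Br\o ndsted--Rockafellar theorem.

\begin{lemma}\label{L:BR}
Let $g\in\Conv(X)$ and $\eps\ge0$, and suppose that $g(u)+g^*(z^*)-\ip{z^*}{u}\le\eps^2$. Then there is $(x,x^*)\in\partial g$ such that
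\begin{gather*}
\|x-u\|\le\eps,\qquad|\ip{x^*}{x-u}|\le\eps+\eps^2,\qquad g(x)\le g(u)+\eps+\eps^2,\\
|\ip{x^*-z^*}{h}|\le\eps\big(\|h\|+|\ip{z^*}{h}|\big)\quad\text{for all }h\in X.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $\eps>0$. Apply the Br\o ndsted--Rockafellar theorem \cite{BR} with the equivalent norm $\|h\|+|\ip{z^*}{h}|$. It gives $(x,x^*)\in\partial g$ satisfying the last inequality and $\|x-u\|+|\ip{z^*}{x-u}|\le\eps$. Taking $h=x-u$ yields the second inequality. The third follows from $g(x)\le g(u)+\ip{x^*}{x-u}$.
\end{proof}

Since $g=g^{**}$, the lemma shows that every $u\in\dom g$ is the limit of points $x_k\in\dom\partial g$ with $\limsup_kg(x_k)\le g(u)$. Next we recall Rockafellar's integration formula \cite{R70}.

\begin{lemma}\label{L:Rock}
Let $g\in\Conv(X)$, $(x_0,x_0^*)\in\partial g$ and $v\in X$. Then
\[
g(v)=g(x_0)+\sup\sum_{i=0}^m\ip{x_i^*}{x_{i+1}-x_i},
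\]
where the supremum is over all $m\ge0$ and all $(x_i,x_i^*)\in\partial g$, $1\le i\le m$, with $x_{m+1}:=v$.
\end{lemma}

\begin{lemma}\label{L:easy}
For all $f_n\in\Conv(X)$,
\begin{align*}
\bls f_n^*&\ge(\gli f_n)^*,\\
\bli f_n^*&\ge(\gls f_n)^*.
\end{align*}
\end{lemma}

\begin{proof}
Let $x^*\in X^*$, $x_n\to x$ and $\eps>0$. Put $K:=\{x_n:n\in\N\}\cup\{x\}$ and $V:=\{y^*:p_K(y^*-x^*)<\eps\}$. By Fenchel's inequality,
\[
\inf_Vf_n^*\ge\ip{x^*}{x_n}-f_n(x_n)-\eps.
\]
Take upper, respectively lower, limits in $n$. Then take the supremum over $\eps$, $(x_n)$ and $x$.
\end{proof}

The last lemma produces primal approximating sequences. In case (i) it does so without any bounded sequence in the domains of the conjugates.

\begin{lemma}\label{L:sep}
Let $f,f_n\in\Conv(X)$, $x_0^*\in X^*$ and $M\in\R$. Then $\gls f_n\le f$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
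\item $\bls f_n^*(x_0^*)<M$ and $\bli f_n^*\ge f^*$.
\item $B_{X^*}$ is weak$^*$ sequentially compact, some sequence $z_n^*\ws x_0^*$ satisfies $\limsup_nf_n^*(z_n^*)<M$, and $\liminf_nf_n^*(v_n^*)\ge f^*(v^*)$ whenever $v_n^*\ws v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f(x)<r<\gls f_n(x)$. There are $\delta>0$ and an infinite set $N\subset\N$ such that, for $n\in N$, $\epi f_n$ misses the open convex set $\{u:\|u-x\|<\delta\}\times(-\infty,r)$. Separation gives $y_n^*\in X^*$ and $\beta_n\ge0$, with $\|y_n^*\|+\beta_n=1$, such that for all $y\in\dom f_n$,
\[
\ip{y_n^*}{y}-\beta_nf_n(y)\le c_n:=\ip{y_n^*}{x}-\delta(1-\beta_n)-\beta_nr.
\]
Multiply by $s>0$ and add the inequality $\ip{z^*}{y}-f_n(y)\le f_n^*(z^*)$. We obtain
\begin{equation}\label{E:mix}
f_n^*\Big(\frac{z^*+sy_n^*}{1+s\beta_n}\Big)\le\frac{f_n^*(z^*)+sc_n}{1+s\beta_n}\qquad(z^*\in X^*,\ n\in N).
\end{equation}
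Let $(y^*,\beta)$ be a weak$^*$ cluster point of $(y_n^*,\beta_n)_{n\in N}$; in case (ii), take it to be the limit of a subsequence. Put $c:=\ip{y^*}{x}-\delta(1-\beta)-\beta r$ and $v^*:=(x_0^*+sy^*)/(1+s\beta)$. We claim that
\begin{equation}\label{E:mix2}
f^*(v^*)\le\frac{M+sc}{1+s\beta}.
\end{equation}

In case (i), each $bw^*$-neighborhood of $x_0^*$ contains, for all large $n$, a point $z^*$ with $f_n^*(z^*)<M$. Since $(y_n^*)$ is bounded, $(y^*,\beta,c)$ is a cluster point of $(y_n^*,\beta_n,c_n)_{n\in N}$ for $bw^*$ as well. By \eqref{E:mix} and continuity of the vector operations, $\liminf_n\inf_Vf_n^*$ is at most the right side of \eqref{E:mix2} for every $bw^*$-neighborhood $V$ of $v^*$. This gives \eqref{E:mix2}.

In case (ii), use \eqref{E:mix} with $z^*=z_n^*$ along the convergent subsequence, and put $v^*$ at the remaining indices. The resulting sequence converges weak$^*$ to $v^*$, which again gives \eqref{E:mix2}.

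Combining \eqref{E:mix2} with $f^*(v^*)\ge\ip{v^*}{x}-f(x)$, we find
\[
s\big[\beta(r-f(x))+\delta(1-\beta)\big]\le M+f(x)-\ip{x_0^*}{x}\qquad\text{for all }s>0.
\]
The bracket is positive, so this is impossible.
\end{proof}

\section{Proof of Theorem \ref{T:liminf}}\label{S:p1}

Put $h:=\gli f_n$. By Lemma \ref{L:easy}, it suffices to show that $\bls f_n^*(x^*)\le r$ for every real $r>h^*(x^*)$. Subtracting $x^*$ from every $f_n$, we may assume $x^*=0$, so that $\inf h>-r$.

By hypothesis, there are a convergent sequence $(a_n)$ and $M\in\R$ with $f_n(a_n)\le M$ for large $n$. Let $K$ be an absolutely convex compact set containing every $a_n$, and let $m\ge2$.

For large $n$ we have $f_n>-r$ on $mK$. Otherwise, compactness would give $u\in mK$ with $h(u)\le-r$. So the closed convex set $\epi f_n$ can be strictly separated from the compact convex set $mK\times\{-r\}$. The separating hyperplane is not vertical, because $a_n\in mK\cap\dom f_n$. We obtain $y_n^*\in X^*$ with
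\[
f_n^*(y_n^*)<\min_{u\in mK}\ip{y_n^*}{u}+r=r-m\,p_K(y_n^*).
\]
On the other hand, $f_n^*(y_n^*)\ge\ip{y_n^*}{a_n}-f_n(a_n)\ge-p_K(y_n^*)-M$. Therefore, for large $n$,
\[
f_n^*(y_n^*)<r\qquad\text{and}\qquad p_K(y_n^*)<\frac{r+M}{m-1}.
\]
The set $K$ may contain any given compact set, and $m$ is arbitrary. Hence $\limsup_n\inf_Vf_n^*\le r$ for every $bw^*$-neighborhood $V$ of $0$. \qed

\section{Proof of Theorem \ref{T:main} and Proposition \ref{P:unique}}\label{S:p2}

\subsection{Proof of Theorem \ref{T:main}: (a)$\iff$(c)}
If (c) holds, then $\bls f_n^*=f^*$ by Theorem \ref{T:liminf}, and $\bli f_n^*\ge f^*$ by Lemma \ref{L:easy}. This is (a).

If (a) holds, Lemma \ref{L:easy} gives $(\gli f_n)^*\le f^*$, and hence $\gli f_n\ge f^{**}=f$. Lemma \ref{L:sep}(i), with $x_0^*\in\dom f^*$, gives $\gls f_n\le f$. \qed

\subsection{Proof of Theorem \ref{T:main}: (c)$\implies$(b)}\label{SS:cb}
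Let $(x,x^*)\in\partial f$ and let $K$ be compact. Choose $u_n\to x$ with $f_n(u_n)\to f(x)$, and enlarge $K$ to contain every $u_n$. By (a) and a diagonal choice, there are $z_n^*$ with
\[
p_K(z_n^*-x^*)\to0,\qquad\limsup_nf_n^*(z_n^*)\le f^*(x^*).
\]
Then $\ip{z_n^*}{u_n}\to\ip{x^*}{x}$, so the nonnegative numbers
\[
\eps_n^2:=f_n(u_n)+f_n^*(z_n^*)-\ip{z_n^*}{u_n}
\]
tend to $0$. For large $n$, let $(x_n,x_n^*)\in\partial f_n$ be given by Lemma \ref{L:BR}. Then $x_n\to x$ and
\[
p_K(x_n^*-z_n^*)\le\eps_n\big(\max\nolimits_{h\in K}\|h\|+p_K(z_n^*)\big)\to0.
\]
Also $\ip{x_n^*}{x_n}=\ip{x_n^*}{u_n}+o(1)\to\ip{x^*}{x}$. Finally $\limsup_nf_n(x_n)\le f(x)$, so $f_n(x_n)\to f(x)$ by (c). This proves $\partial f\subset\Li_\pi\partial f_n$, and the normalization condition at every point of the nonempty set $\partial f$.

Now let $(x,x^*)\in\Ls_\pi\partial f_n$ and $y\in\dom f$. Choose $y_n\to y$ with $f_n(y_n)\to f(y)$, and let $K$ be the closure of $\{y_n:n\in\N\}$. Along a subsequence, there are $(x_n,x_n^*)\in\partial f_n$ whose $d_K$-distance to $(x,x^*)$ tends to $0$. Passing to the limit in
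\[
f_n(y_n)\ge f_n(x_n)+\ip{x_n^*}{y_n}-\ip{x_n^*}{x_n}
\]
gives $f(y)\ge f(x)+\ip{x^*}{y-x}$. Thus $(x,x^*)\in\partial f$. \qed

\subsection{Proof of Theorem \ref{T:main}: (b)$\implies$(c)}\label{SS:bc}
We use only the inclusion $\partial f\subset\Li_\pi\partial f_n$ and the normalization condition.

Let $v_n\to v$, and let $(x_i,x_i^*)\in\partial f$ for $0\le i\le m$. Put $x_{m+1}:=v$ and $S:=\sum_{i=0}^m\ip{x_i^*}{x_{i+1}-x_i}$. We approximate this chain backwards, starting from $x_{m+1,n}:=v_n$. Once the sequence $x_{i+1,n}\to x_{i+1}$ is chosen, let $K_i$ be the closure of its range. Choose $(x_{i,n},x_{i,n}^*)\in\partial f_n$ whose $d_{K_i}$-distance to $(x_i,x_i^*)$ tends to $0$. Then $x_{i,n}\to x_i$ and
\[
\ip{x_{i,n}^*}{x_{i+1,n}-x_{i,n}}\to\ip{x_i^*}{x_{i+1}-x_i}.
\]
Adding the subgradient inequalities gives
\begin{equation}\label{E:chain}
f_n(v_n)\ge f_n(x_{0,n})+S+o(1).
\end{equation}

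First take $(x_0,x_0^*)=(a,a^*)$. By the normalization condition, the last choice can be made with $f_n(x_{0,n})\to f(a)$. Thus $\liminf_nf_n(v_n)\ge f(a)+S$. Taking the supremum over chains, Lemma \ref{L:Rock} gives $\liminf_nf_n(v_n)\ge f(v)$. Hence $\gli f_n\ge f$.

Next take any $(x_0,x_0^*)\in\partial f$, and take $v_n=a_n\to a$ with $f_n(a_n)\to f(a)$. Then \eqref{E:chain} gives $\gls f_n(x_0)\le f(a)-S$. By Lemma \ref{L:Rock}, $\gls f_n(x_0)\le f(x_0)$. This inequality extends from $\dom\partial f$ to $\dom f$, by the observation after Lemma \ref{L:BR} and the lower semicontinuity of $\gls f_n$. \qed

\subsection{Proof of Proposition \ref{P:unique}}
Let $u_n\to0$ in $X$. Then $\delta_{\{u_n\}}$ $\Gamma$-converges to $\delta_{\{0\}}$, so the functionals $\ip{\cdot}{u_n}$ $\Gamma(\tau)$-converge to $0$. Hence, on some symmetric $\tau$-neighborhood $V$ of $0$, we have $|\ip{\cdot}{u_n}|\le1$ for large $n$. Shrinking $V$, we get this for all $n$. Every compact subset of $X$ lies in the closed convex hull of a null sequence, so $\tau$ is finer than $bw^*$.

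Conversely, let $V$ be a closed absolutely convex $\tau$-neighborhood of $0$. Its polar $A\subset X$ is weakly compact, and $V$ is the polar of $A$. It suffices to show that $A$ is norm compact. If it is not, it contains a bounded sequence of nonzero vectors $u_n$ with no convergent subsequence. Define $f_n(tu_n):=-t$ for $0\le t\le1$, and $f_n:=\infty$ elsewhere. If $t_nu_n$ converges along a subsequence, with $t_n\in[0,1]$, then $t_n\to0$ along it. So $f_n$ $\Gamma$-converges to $\delta_{\{0\}}$, whose conjugate is $0$. But $f_n^*=\max\{0,1+\ip{\cdot}{u_n}\}\ge\frac12$ on $\frac12V$, a contradiction. \qed

\section{Proof of Theorems \ref{T:seq} and \ref{T:lip}}\label{S:p3}

\subsection{Selections and recovery sequences}
Let $C_n\subset X^*$ be nonempty, convex, weak$^*$ compact and uniformly bounded. The functions $\sigma_{C_n}$ are equi-Lipschitz, with conjugates $\delta_{C_n}$. Theorems \ref{T:liminf} and \ref{T:main} therefore recover two familiar facts:
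\begin{gather*}
\Li C_n=\{x^*:x^*\le\liminf\nolimits_n\sigma_{C_n}\},\\
(\sigma_{C_n})\text{ converges pointwise}\iff\Li C_n=\Ls C_n.
\end{gather*}
So \HBp{} says that every point of $\Li C_n$ is the weak$^*$ limit of a \emph{selection} $x_n^*\in C_n$. Property \HB{} says the same provided that $\Li C_n=\Ls C_n$.

\begin{lemma}\label{L:prod}
If $X$ has \HB{} or \HBp, then $X\times\R$ has the same property.
\end{lemma}

\begin{proof}
The case $X=\{0\}$ is trivial. Otherwise, let $H$ be a closed hyperplane of $X$. Identify $X^*$ with $H^*\times\R$, and $(X\times\R)^*$ with $H^*\times\R^2$. Let $E_n\subset H^*\times\R^2$ be nonempty, convex, weak$^*$ compact and uniformly bounded. By translation, it suffices to treat the point $0\in\Li E_n$. Choose $R$ with $|z|\le R$ for all $(h^*,z)\in\bigcup_nE_n$, and put
\[
D_n:=\{(h^*,s):|z|\le s\le R\text{ for some }z\text{ with }(h^*,z)\in E_n\}\subset X^*.
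\]
These sets are convex and uniformly bounded. Also $D_n=\psi(E_n\times[0,1])$, where $\psi(h^*,z,\theta):=(h^*,(1-\theta)|z|+\theta R)$ is weak$^*$ continuous. So $D_n$ is weak$^*$ compact, and by continuity and compactness,
\[
\psi(\Li E_n\times[0,1])\subset\Li D_n\subset\Ls D_n\subset\psi(\Ls E_n\times[0,1]).
\]
Thus $0\in\Li D_n$, and $\Li D_n=\Ls D_n$ if $\Li E_n=\Ls E_n$. A weak$^*$ null selection $(h_n^*,s_n)\in D_n$ yields points $(h_n^*,z_n)\in E_n$ with $|z_n|\le s_n\to0$.
\end{proof}

\begin{lemma}\label{L:recov}
Let $g_n\in\Conv(X)$ have equicoercive conjugates, and suppose that $\bls g_n^*(x^*)\le r\in\R$. Assume either that $X$ has \HBp, or that $X$ has \HB{} and $g_n$ $\Gamma$-converges to some $g\in\Conv(X)$. Then there are $x_n^*\ws x^*$ with $\limsup_ng_n^*(x_n^*)\le r$.
\end{lemma}

\begin{proof}
There are $z_n^*\in\dom g_n^*$ with $g_n^*(z_n^*)<r+1$ for large $n$. The sets $\{g_n^*\le r+1\}$ lie in a fixed ball for large $n$. Otherwise we could replace $z_n^*$, along a subsequence, by points of these sets with norms tending to infinity, contrary to equicoercivity. Discarding finitely many indices, the sets
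\[
E_n:=\big\{(y^*,t):\max\{g_n^*(y^*),r\}\le t\le r+1\big\}
\]
are nonempty, convex, weak$^*$ compact and uniformly bounded. Moreover $(x^*,r)\in\Li E_n$. In the first case, Lemma \ref{L:prod} gives a selection converging to $(x^*,r)$, as required.

In the second case, we must also check that $\Li E_n=\Ls E_n$. By Theorem \ref{T:main}, $g^*=\Gamma(bw^*)\text{-}\lim_ng_n^*$. Define $E$ from $g^*$ as $E_n$ was defined from $g_n^*$. The lower $\Gamma$-limit gives $\Ls E_n\subset E$. The upper $\Gamma$-limit shows that $\Li E_n$ contains every $(y^*,t)\in E$ with $g^*(y^*)<r+1$. Such points are dense in $E$, as one sees by moving along a segment towards $(x^*,r)\in E$. Since $\Li E_n$ is closed, it contains $E$.
\end{proof}

\begin{lemma}\label{L:reduce}
Assume \textup{(c)}. Then \As{} holds if and only if every point of $\dom f^*$ has a recovery sequence. Likewise, \Bs{} holds if and only if every point of the range of $\partial f$ has one. In both statements it suffices to find $x_n^*\ws x^*$ with $\limsup_nf_n^*(x_n^*)\le f^*(x^*)$.
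\end{lemma}

\begin{proof}
Weak$^*$ convergent sequences converge for $bw^*$, so (a) gives the inequality in \As. This proves the last assertion. It also proves the first, since constant sequences recover the points outside $\dom f^*$.

By (b), limits along subsequences of points of $\partial f_n$ belong to $\partial f$. Let $(x,x^*)\in\partial f$. If $x^*$ has a recovery sequence, use it as $(z_n^*)$ in Subsection \ref{SS:cb}. Then $\|x_n^*-z_n^*\|\le\eps_n(1+\|z_n^*\|)\to0$. So $x_n\to x$, $x_n^*\ws x^*$ and $f_n(x_n)\to f(x)$. Conversely, if $(x_n,x_n^*)\in\partial f_n$ converges to $(x,x^*)$, then
\[
\limsup_nf_n^*(x_n^*)=\ip{x^*}{x}-\liminf_nf_n(x_n)\le\ip{x^*}{x}-f(x)=f^*(x^*).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:seq}}
(i) Statement \Bs{} gives $\partial f\subset\Li_\pi\partial f_n$ and the normalization condition. So Subsection \ref{SS:bc} applies.

(ii) Assume sequential compactness and \As. If $x_n\to x$ and $x_n^*\ws x^*$, then
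\[
\liminf_nf_n(x_n)\ge\ip{x^*}{x}-\limsup_nf_n^*(x_n^*).
\]
Optimizing over $(x_n^*)$ and $x^*\in\dom f^*$ gives $\gli f_n\ge f$. Lemma \ref{L:sep}(ii) completes the proof of (c), and Lemma \ref{L:reduce} then gives \Bs.

Suppose instead that $(y_n^*)\subset B_{X^*}$ has no weak$^*$ convergent subsequence. Let $f_n:=\max\{0,y_n^*\}$ and $f:=0$. Then $f_n^*=\delta_{[0,y_n^*]}$, so \eqref{E:equi} holds. If $t_ny_n^*$ converges weak$^*$ along a subsequence, with $t_n\in[0,1]$, then $t_n\to0$ along it. Hence \As{} holds. But (c) would mean that $f_n\to0$ pointwise, that is, $y_n^*\ws0$.

(iii) Assume \HB, (c) and \eqref{E:equi}. For $x^*\in\dom f^*$, apply Theorem \ref{T:main} and Lemma \ref{L:recov} with $r=f^*(x^*)$. Lemma \ref{L:reduce} then gives \As{} and \Bs.

If \HB{} fails, there are sets $C_n$ as in its definition, with $\sigma_{C_n}\to\sigma_C$ pointwise, and a point $x^*\in C=\Li C_n$ that is not the limit of a selection. The functions $f_n=\sigma_{C_n}$ and $f=\sigma_C$ satisfy (c) and \eqref{E:equi}. The point $x^*\in\partial f(0)$ has no recovery sequence, so \As{} and \Bs{} both fail by Lemma \ref{L:reduce}. \qed

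\subsection{Proof of Theorem \ref{T:lip} and Corollary \ref{C:exact}}
Assume (1), and take $L>\sup_n\|x_n^*\|$. The function $x_n^*-f_n^*(x_n^*)$ is an $L$-Lipschitz minorant of $f_n$ for large $n$, hence a minorant of $f_n^L$. This gives (2).

Assume (2). For large $n$, the functions $g_n:=f_n^L$ are finite and $L$-Lipschitz. Since $g_n\le f_n$, we have $\dom(\gls g_n)\neq\emptyset$. Theorem \ref{T:liminf} gives
\[
\bls g_n^*(x^*)=(\liminf\nolimits_ng_n)^*(x^*)\le r.
\]
The conjugates $g_n^*=f_n^*+\delta_{LB_{X^*}}$ are equicoercive and dominate $f_n^*$. So Lemma \ref{L:recov} gives (1).

For $f_n=\sigma_{C_n}$ and $r=0$, we have $f_n^L=f_n$ for large $L$, so the implication (2)$\implies$(1) yields \HBp. The last assertion of the theorem follows from Theorem \ref{T:liminf} and Lemma \ref{L:recov}.

For the corollary, each of \As{} and \Bs{} implies (c), by Theorem \ref{T:seq}. Under (c), Theorem \ref{T:lip} shows that $x^*\in\dom f^*$ has a recovery sequence if and only if $x^*-f^*(x^*)\le\liminf_nf_n^L$ for some $L$. Now apply Lemma \ref{L:reduce}. \qed

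\section{Proof of Theorem \ref{T:spaces}}\label{S:p4}

\subsection{WLD spaces and $C[0,\omega_1]$}

\begin{lemma}\label{L:select}
Let $\Phi\subset X^{**}$ be a set whose closed linear span contains $X$. Assume that $S(x^*):=\{\phi\in\Phi:\phi(x^*)\ne0\}$ is countable for every $x^*\in X^*$. Then $B_{X^*}$ is weak$^*$ sequentially compact. Moreover, uniformly bounded nonempty sets $C_n\subset X^*$ have a weak$^*$ null selection provided that
\begin{equation}\label{E:fin}
\inf_{y^*\in C_n}\max_{\phi\in F}|\phi(y^*)|\to0\qquad\text{for every finite }F\subset\Phi.
\end{equation}
\end{lemma}

\begin{proof}
A bounded sequence along which every $\phi\in\Phi$ converges is weak$^*$ convergent, and it is weak$^*$ null if all these limits are zero. Only countably many $\phi$ are nonzero somewhere on a given sequence. So a diagonal argument gives sequential compactness.

We choose $x_n^*\in C_n$ and a list $(\phi_k)$ in $\Phi\cup\{0\}$ simultaneously. Put $\phi_k:=0$ for odd $k$. Once $x_j^*$ is chosen, use the indices $k=2^j(2i-1)$, $i\ge1$, to list $S(x_j^*)\cup\{0\}$, with repetitions allowed. Then $\phi_1,\dots,\phi_n$ are known before step $n$. At that step, put
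\[
\rho_n(y^*):=\sum_{k\le n}2^{-k}\min\{1,|\phi_k(y^*)|\},
\]
and choose $x_n^*\in C_n$ with $\rho_n(x_n^*)\le\inf_{C_n}\rho_n+1/n$.

For every $m$, \eqref{E:fin} gives $\limsup_n\inf_{C_n}\rho_n\le2^{-m}$. Hence $\rho_n(x_n^*)\to0$, and $\phi_k(x_n^*)\to0$ for each $k$. Every $\phi\in\Phi$ that is not in the list vanishes at every $x_n^*$. Thus $x_n^*\ws0$.
\end{proof}

\begin{proof}[Proof of \textup{(i)}]
To check \HBp, we may translate the sets and assume that the point to be approximated is $0\in\Li C_n$. If $X$ is WLD, we can take $\Phi\subset X$. Then \eqref{E:fin} holds, and Lemma \ref{L:select} applies.

Now let $X=C[0,\omega_1]$, whose dual consists of the countably supported measures on $[0,\omega_1]$. For $\alpha<\omega_1$, put $t_\alpha(\mu):=\mu((\alpha,\omega_1])$. These functionals belong to $X$, and together with the constant function $\mathbf 1$ they span a dense subspace. Put $\phi(\mu):=\mu(\{\omega_1\})$ and
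\[
\Phi:=\{\mathbf 1,\phi\}\cup\{t_\alpha-\phi:\alpha<\omega_1\}.
\]
For each $\mu$ we have $t_\alpha(\mu)=\phi(\mu)$ for all large $\alpha$. So $\Phi$ satisfies the hypotheses of Lemma \ref{L:select}, and \eqref{E:fin} follows from the next claim.

\textbf{Claim.} \emph{Let $F\subset X$ be finite and let $\eps>0$. For all large $n$, the set $D_n:=\{\mu\in C_n:\max_{x\in F}|\ip{\mu}{x}|\le\eps\}$ contains some $\mu$ with $|\phi(\mu)|\le\eps$.}

Suppose that this fails for all $n$ in an infinite set $N$, and fix $\alpha<\omega_1$. For $n\in N$, the weak$^*$ open sets $\{|t_\gamma|>\eps\}$, $\gamma>\alpha$, cover the compact set $D_n$, so finitely many of them do. As $N$ is countable, there is $\beta\in(\alpha,\omega_1)$ such that every $\mu\in\bigcup_{n\in N}D_n$ satisfies $|t_\gamma(\mu)|>\eps$ for some $\gamma\in(\alpha,\beta)$.

Iterating, we obtain $\alpha_0<\dots<\alpha_k$ such that each consecutive pair has this property. Since $0\in\Li C_n$, for large $n\in N$ there is $\mu\in D_n$ with $|t_{\alpha_i}(\mu)|\le\eps/2$ for all $i\le k$. For $1\le i\le k$ and a suitable $\gamma\in(\alpha_{i-1},\alpha_i)$,
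\[
|\mu|((\alpha_{i-1},\alpha_i])\ge|t_\gamma(\mu)-t_{\alpha_i}(\mu)|>\eps/2.
\]
Thus $\|\mu\|>k\eps/2$. For large $k$, this contradicts the uniform boundedness of the $C_n$.
\end{proof}

\subsection{Spaces containing $\ell_1(\omega_1)$}

\begin{proof}[Proof of \textup{(ii)}]
Let $(e_\gamma)_{\gamma<\omega_1}\subset X$ be equivalent to the unit vector basis of $\ell_1(\omega_1)$. By the Hahn--Banach theorem, there is $R$ with the following property: for every finite $G\subset\omega_1$, some $y_G^*\in RB_{X^*}$ equals $1$ at $e_\gamma$ for $\gamma\in G$, and $0$ at every other $e_\gamma$. The sets
\[
C_n:=\Big\{y^*\in RB_{X^*}:\sum_\gamma|\ip{y^*}{e_\gamma}|\le n\Big\}
\]
are convex, weak$^*$ compact and increasing. So $\sigma_{C_n}\to\sigma_C$, where $C$ is the weak$^*$ closure of their union. A cluster point $x^*$ of the net $(y_G^*)$ belongs to $C$ and equals $1$ at every $e_\gamma$. But the limit of a selection vanishes at all but countably many $e_\gamma$.
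\end{proof}

\subsection{Asplund spaces of density $\aleph_1$}

\begin{proof}[Proof of \textup{(iii)}]
Martin's axiom with $2^{\aleph_0}>\aleph_1$ has the following consequences \cite{Bla}. First, if $\aleph_1$ subsets of $\N$ have all finite intersections infinite, then some infinite set is almost contained in each of them. Second, any $\aleph_1$ functions from $\N$ to $\N$ are eventually dominated by a single function.

Let $X$ be as in the statement. Its dual ball is weak$^*$ sequentially compact because $X$ is Asplund \cite[Chapter XIII]{Die}. To check \HB, let $\sigma_{C_n}\to\sigma_C$ pointwise, where $C=\Li C_n=\Ls C_n$. Let $S\subset C$ be the convex set of limits of selections.

Suppose that $\sigma_C$ has a G\^ateaux derivative $y^*$ at $x$, and choose $y_n^*\in C_n$ with $\ip{y_n^*}{x}=\sigma_{C_n}(x)$. Every cluster point of $(y_n^*)$ lies in $\partial\sigma_C(x)=\{y^*\}$, so $y^*\in S$. Such points $x$ are dense. Hence $\sigma_S=\sigma_C$, and $S$ is weak$^*$ dense in $C$.

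Let $x^*\in C$. By (C), it lies in the closure of a countable subset of $S$. It has a base of at most $\aleph_1$ neighborhoods in $C$, so the first consequence above gives a sequence $x_k^*\ws x^*$ in $S$. Choose $x_{k,n}^*\in C_n$ with $x_{k,n}^*\ws x_k^*$ as $n\to\infty$. For each $x$ in a dense set of cardinality $\aleph_1$, choose $h_x\colon\N\to\N$ such that
\[
|\ip{x_{k,n}^*-x_k^*}{x}|\le1/k\qquad\text{for }n\ge h_x(k).
\]
Let $h$ be strictly increasing and eventually dominate every $h_x$. For large $n$, put $k(n):=\max\{k:h(k)\le n\}$. Then $x_{k(n),n}^*\ws x^*$, so \HB{} holds.

Under the continuum hypothesis, Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez \cite[Section 4]{AMR} construct a Johnson--Lindenstrauss space with a bounded sequence $(e_n^*)$ in its dual such that $\co\{e_n^*:n\in\N\}$ has $0$ in its weak$^*$ closure but contains no weak$^*$ null sequence. This space has density $\aleph_1$ and property (C). It is Asplund, since its dual is isomorphic to $\ell_1\oplus\ell_2(\omega_1)$. The increasing sets $C_n:=\co\{e_1^*,\dots,e_n^*\}$ show that it fails \HB. In both cases, Theorem \ref{T:seq} completes the proof.
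\end{proof}

\end{document}
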